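\documentclass{amsart}

\usepackage{amssymb,amsfonts,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bG}{\bar G}
\newcommand{\bR}{\bar R}
\newcommand{\brf}{\bar f}
\newcommand{\Jac}{\operatorname{Jac}}
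\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Iwasawa Algebras as Maximal Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2006 Ardakov and Brown asked for which compact $p$-adic analytic groups $G$ the Iwasawa algebras $\Fp[[G]]$ and $\Zp[[G]]$ are maximal orders. They treated torsion-free groups, and conjectured that a prime algebra $\Fp[[G]]$ is a maximal order exactly when $G$ is dihedral-free. We prove this conjecture for every $p$ and answer their question for every $G$. We regard the algebra as a crossed product and attach an inertia group to each reflexive prime of the base ring. The main point is that torsion in such an inertia group acts on the Lie algebra of $G$ by reflections. For odd $p$ we also count the maximal orders containing a twisted Iwasawa algebra of a group without non-trivial finite normal subgroups. Their number is a product of orders of conductor subgroups, one for each orbit of root lines.
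\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact $p$-adic analytic group with Lie algebra $\fg$, and let $\Delta^+(G)$ be its largest finite normal subgroup. Let $k$ be a field of characteristic $p$, and let $\cO$ be a complete discrete valuation ring of characteristic zero with residue field $k$. For $\Bbbk=k$ or $\Bbbk=\cO$, the Iwasawa algebra $\Bbbk[[G]]$ is the inverse limit of the group algebras of the finite continuous quotients of $G$. It is Noetherian, and for every open normal subgroup $N$ it is a crossed product
\begin{equation}
\Bbbk[[G]]=\Bbbk[[N]]*(G/N).
\end{equation}
Let $T$ be a Noetherian ring with an Artinian quotient ring $Q(T)$. An {\it overorder} of $T$ is a ring $T\subseteq\Gamma\subseteq Q(T)$ such that $a\Gamma b\subseteq T$ for some units $a,b$ of $Q(T)$. The ring $T$ is a {\it maximal order} if it is semiprime and has no proper overorder. This is the property on which the structure theory of Iwasawa modules in \cite{CSS} rests.

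\begin{question}\label{Q}\cite[\S4.4]{AB06}
For which $G$ are $\Fp[[G]]$ and $\Zp[[G]]$ maximal orders?
\end{question}

These algebras are prime if and only if $\Delta^+(G)=1$ \cite{AB07}. A closed subgroup of $G$ is {\it orbital} if it has finitely many conjugates, and $G$ is {\it dihedral-free} if all its orbital subgroups of dimension one are isomorphic to $\Zp$. Guided by Brown's work on polycyclic group rings \cite{Br}, Ardakov and Brown conjectured that a prime algebra $\Fp[[G]]$ is a maximal order if and only if $G$ is dihedral-free \cite[\S4.5]{AB06}. They proved a part of each implication.

\begin{theorem}\cite[\S\S4.6, 4.7]{AB06}
If $G$ is torsion-free, then $\Fp[[G]]$ is a prime maximal order. If $\Fp[[G]]$ is a prime maximal order, then every closed normal subgroup of $G$ of dimension one is isomorphic to $\Zp$.
\end{theorem}

We know of no later work on the conjecture. Martin's test \cite{Ma}, \cite[\S4.7]{AB06} reduces it to conditions on reflexive primes. Such primes have been determined for torsion-free groups with a split semisimple Lie algebra, under restrictions on $p$ \cite{AWZ}, and for nilpotent $p$-valued groups \cite{Ar}. Our argument needs no classification of them.

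Call $s\in G$ a {\it reflection} if it has finite order and $(s-1)\fg$ is one-dimensional, where $G$ acts on $\fg$ by the adjoint action. We call $(s-1)\fg$ a {\it root line}. Our first result proves the conjecture.

\begin{thmA}
Suppose that $\Delta^+(G)=1$. The following are equivalent.
\begin{enumerate}
\item $k[[G]]$ is a maximal order.
\item $\cO[[G]]$ is a maximal order.
\item $G$ is dihedral-free.
\item $G$ contains no reflection.
\end{enumerate}
\end{thmA}

The strategy is taken from Ginosar's treatment \cite{Gi} of crossed products over a commutative discrete valuation ring, which extends work of Williamson \cite{Wi}. There the ideals of the residual crossed product are governed by the inertia group. The ambient group acts on the relevant idempotents by translations, and the orbits are counted by a conductor subgroup. Here the residue rings are noncommutative, so we let the inertia group consist of the elements that act on them by {\it inner} automorphisms. The new ingredient is Theorem \ref{rank}, which bounds $\dim(s-1)\fg$ for a torsion element $s$ of such a group.

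The method also measures the failure of maximality, and it applies to the twisted algebras $k^f[[G]]$ that occur in the blocks of non-prime Iwasawa algebras. Throughout, $f$ is a continuous $2$-cocycle of $G$ with values in a finite subgroup of $k^*$. To a root line $\ell$ we attach a cyclic group $C_\ell$, whose order $e_\ell$ is the largest order of a reflection with root line $\ell$, and a {\it conductor} $C_{\ell,f}\le C_\ell$ (Definition \ref{condef}).

\begin{thmB}
Suppose that $\Delta^+(G)=1$ and that $p$ is odd. Then $k^f[[G]]$ has exactly $\prod_\ell|C_{\ell,f}|$ maximal overorders, where $\ell$ runs over representatives of the finitely many $G$-orbits of root lines. It is a maximal order if and only if all the conductors are trivial. The untwisted algebra $k[[G]]$ has exactly $\prod_\ell e_\ell$ maximal overorders.
\end{thmB}

In Section \ref{reduct} we remove the hypothesis on $\Delta^+(G)$ from Theorem A. This gives the full answer to Question \ref{Q}.

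\begin{corC}
Let $G$ be any compact $p$-adic analytic group, and let $\Bbbk=k$ or $\cO$. Then $\Bbbk[[G]]$ is a maximal order if and only if $p\nmid|\Delta^+(G)|$ and $G$ contains no reflection.
\end{corC}

For instance, $\Zp[[GL_n(\Zp)]]$ is a maximal order if and only if $p$ is odd.

\section{Overorders and Localization}\label{over}

We use the following known properties of maximal orders.

\begin{theorem}\label{known}{\rm (see \cite[\S5.1]{MR}, \cite{Ch}, \cite[IV.2.14, IV.2.15]{MaR})}
Let $B$ be a prime Noetherian maximal order, $\cP(B)$ its set of non-zero reflexive prime ideals, and $A$ a non-zero ideal. The sets $\{q\in Q(B):qA\subseteq B\}$ and $\{q\in Q(B):Aq\subseteq B\}$ coincide; denote them by $A^{-1}$. Moreover:
\begin{enumerate}
\item The members of $\cP(B)$ have height one, and only finitely many contain $A$.
\item If $A$ is proper and reflexive, then it contains a product of members of $\cP(B)$, each of which contains $A$.
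\item Neither $AA^{-1}$ nor $A^{-1}A$ lies in a member of $\cP(B)$.
\item For $P\in\cP(B)$, the elements which are regular modulo $P$ form a left and right Ore set $\cC_P$.
\end{enumerate}
\end{theorem}

In this section $R$ is any Noetherian domain which is a maximal order, $Q=Q(R)$ and $\cP=\cP(R)$. We let $T=R*F=\bigoplus_{g\in F}RU_g$ be a crossed product with a finite group $F$, so that $Q(T)=Q*F$. The localization technique below is standard (compare \cite{Ma}). We give the details since we need to count overorders.

\subsection{}
Let $\omega$ be an $F$-orbit in $\cP$. Put $\fa_\omega=\bigcap_{P\in\omega}P$ and $\cC_\omega=\bigcap_{P\in\omega}\cC_P$. A one-sided ideal that meets every $\cC_P$, $P\in\omega$, generates the unit one-sided ideal of $Q(R/\fa_\omega)=\prod_{P\in\omega}Q(R/P)$, and so meets $\cC_\omega$. Hence $\cC_\omega$ is an Ore set. The localization $S=R_\omega$ is semilocal, with radical $J=\fa_\omega S$ and maximal ideals $PS$, $P\in\omega$. Put $T_\omega=S*F$.

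Let $W$ be an $R$-subbimodule of an $S$-bimodule that is finitely generated on both sides. Then
\begin{equation}\label{SW}
SW=WS.
\end{equation}
Indeed, for $c\in\cC_\omega$ the ascending chain of right $S$-modules $c^{-n}WS$ stabilizes, so $c^{-1}WS=WS$. Thus $SW\subseteq WS$, and the other inclusion is symmetric.

In particular $SA=AS$ for every non-zero ideal $A$ of $R$. So $SA^{-1}=\{q:qAS\subseteq S\}$ is an $S$-bimodule, and by symmetry it equals $A^{-1}S$. By Theorem \ref{known}(3) it is an inverse of $AS$. Thus all non-zero ideals of $S$ are invertible. Consequently $S$ is a maximal order, its maximal ideals commute, and every non-zero ideal is a product of them \cite[\S5.2]{MR}.

For $P\in\omega$ let $F_P$ be its stabilizer, $R_P$ the localization at $\cC_P$, $J_P=PR_P$, and $T_P=R_P*F_P$. The elements of $\cC_P$ are units in $S/P^2S$, so this ring is $R_P/J_P^2$. Therefore $S/J^2=\prod_{P\in\omega}R_P/J_P^2$. The identity elements of these factors are permuted transitively by the $U_g$, which gives, as in \cite[\S4]{Gi},
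\begin{equation}\label{matrix}
T_\omega/J^2T_\omega\cong M_{|\omega|}(T_P/J_P^2T_P).
\end{equation}
Here $JT_\omega$ corresponds to the matrices over $J_PT_P$. Recall also that $JT_\omega\subseteq\Jac(T_\omega)$ and $J_PT_P\subseteq\Jac(T_P)$, as for any crossed product with a finite group.

\begin{proposition}\label{locglob}
The ring $T$ has a proper overorder if and only if some $T_\omega$ has one. If only finitely many $T_\omega$ have one, then the maximal overorders of $T$ are in bijection with the families $(\Lambda_\omega)_\omega$ of maximal overorders of the rings $T_\omega$.
\end{proposition}

\begin{proof}
We first show that a ring $T\subseteq\Gamma\subseteq Q*F$ is an overorder if and only if $\Gamma\subseteq A^{-1}T$ for some non-zero ideal $A$ of $R$. Sufficiency is clear. Conversely, let $a\Gamma b\subseteq T$. Clearing denominators in $a^{-1}$ and $b^{-1}$, we may take $a,b\in R\setminus\{0\}$. The coefficients of $U_1=1$ in the elements of $\Gamma$ form an $R$-bimodule $W$, with $\Gamma\subseteq WT$ and $(RaR)W(RbR)\subseteq R$. Hence $W(RbR)(RaR)\subseteq R$, and $A=RbRaR$ will do.

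Call a family $(\Lambda_\omega)$ of overorders of the $T_\omega$ {\it admissible} if $\Lambda_\omega=T_\omega$ for almost all $\omega$. By (\ref{SW}) and Theorem \ref{known}(1), an overorder $\Gamma$ of $T$ gives an admissible family $\Gamma_\omega=R_\omega\Gamma=\Gamma R_\omega$.

Let $\widetilde R$ be the union of all the $A^{-1}$. This is an $F$-stable ring, and $\widetilde R\cap\bigcap_\omega R_\omega=R$. To see the latter, take $q$ in the intersection. The bimodule $R+RqR$ is finitely generated on both sides. So $\{r:r(R+RqR)\subseteq R\}$ is a non-zero reflexive ideal meeting every $\cC_\omega$, and by Theorem \ref{known}(2) it equals $R$.

Given an admissible family $(\Lambda_\omega)$, put $\Lambda=(\widetilde R*F)\cap\bigcap_\omega\Lambda_\omega$. By the first paragraph applied to $R_\omega$, there is an $n$ with $\Lambda_\omega\subseteq(\fa_\omega^n)^{-1}TR_\omega$ for all $\omega$. Let $A$ be the product of the $\fa_\omega^n$ over the orbits with $\Lambda_\omega\ne T_\omega$. Then $A\Lambda\subseteq(\widetilde R*F)\cap\bigcap_\omega T_\omega=T$, so $\Lambda$ is an overorder. If $\lambda\in\Lambda_\omega$, then $\lambda c\in(\fa_\omega^n)^{-1}T$ for some $c\in\cC_\omega$. The last set lies in $\widetilde R*F$ and in $T_{\omega'}$ for all $\omega'\ne\omega$. Hence $\lambda c\in\Lambda$, and $\Lambda R_\omega=\Lambda_\omega$.

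Both constructions preserve inclusions. Every admissible family is recovered from its overorder, and every overorder is contained in the overorder of its family. Both assertions follow.
\end{proof}

\subsection{}
We say that a Noetherian ring $B$ is {\it of type $n$} if $\Jac(B)=uB=Bu$ for a regular element $u$, the ring $B/\Jac(B)$ is Artinian with $n$ simple components, and conjugation by $u$ permutes these components transitively. For classical hereditary orders the next count is due to Harada \cite{Ha}.

\begin{proposition}\label{count}
Let $P\in\omega$ and suppose that $T_P$ is of type $n$. Then $T_\omega$ has exactly $n$ maximal overorders. If $n=1$, then $T_\omega$ has no proper overorder.
\end{proposition}

\begin{proof}
Put $B=T_\omega$. The generator of $\Jac(T_P)$ gives a scalar matrix in (\ref{matrix}); lift it to $u\in B$. Since $J^2B\subseteq\Jac(B)^2$, Nakayama's lemma gives $\Jac(B)=uB=Bu$. As $uB\supseteq J$, the element $u$ is a unit of $Q*F$. Its action on $B/\Jac(B)$ can be read off from the bimodule $\Jac(B)/\Jac(B)^2$. So $B$ is of type $n$.

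Let $\Gamma$ be an overorder of $B$. By the previous proof, $u^m\Gamma\subseteq B$ for large $m$. Hence $u^{-1}\notin\Gamma$, and $\fc(\Gamma)=B\cap u\Gamma$ is a proper ideal containing $\Jac(B)$. We claim that the ring $\Gamma$ is generated by $u^{-1}\fc(\Gamma)=\Gamma\cap u^{-1}B$. Let $m\ge2$. The image of the ideal $B\cap u^m\Gamma$ in $B/uB$ is generated by a central idempotent; lift it to $a\in B\cap u^m\Gamma$. The elements
$$\gamma_j=u^{m-1-j}(u^{-m}a)u^j=u^{-1-j}au^j,\qquad 0\le j\le m-1,$$
lie in $\Gamma\cap u^{-1}B$, and $\gamma_{m-1}\cdots\gamma_0=u^{-m}a^m$. If $b\in B\cap u^m\Gamma$, then $b-a^mb\in uB$, and so
$$u^{-m}b-\gamma_{m-1}\cdots\gamma_0\,b\in\Gamma\cap u^{1-m}B.$$
The claim follows by induction on $m$. Thus $\Gamma\subseteq\Gamma'$ if and only if $\fc(\Gamma)\subseteq\fc(\Gamma')$. If $n=1$, this forces $\Gamma=B$.

It remains to realize each maximal ideal $M$ as some $\fc(\Gamma)$. Let $M'$ be the intersection of the other maximal ideals, and choose $a\in M'\cap(1+M)$. For every $m\ge1$, transitivity shows that $\sum_{j=0}^{n-1}u^ja^mu^{-j}$ is congruent to $1$ modulo $uB$, hence a unit. Multiplying it on the right by $u^{n-1}$, we get $u^{n-1}\in(M')^m$. Since $B/u^{n-1}B$ is Artinian, some power $A$ of $M'$ satisfies $M'A=A$. Then $MA=MM'A\subseteq uA$. So the overorder $\Gamma=\{q:qA\subseteq A\}$ contains $u^{-1}M$, and $\fc(\Gamma)=M$.
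\end{proof}

\section{Inertia and Reflections}\label{inertia}

We begin by choosing the base ring; see \cite{DDMS} for uniform groups. Let $N_0$ be an open normal uniform subgroup of $G$, and let $p^a$ be the $p$-part of $|G:N_0|$. Put
$$\kappa=p^{a+2},\qquad N=N_0^\kappa,\qquad F=G/N,\qquad R=k[[N]].$$
The group $N$ is uniform. Its Lie lattice $L\subset\fg$ has the same underlying set, with $\lambda x=x^\lambda$ for $\lambda\in\Zp$. Since $L$ is $\kappa$ times the lattice of $N_0$, the Campbell--Hausdorff formula gives $xy\equiv x+y$ modulo $\kappa L$. Hence
\begin{equation}\label{deep}
N/N^\kappa=L/\kappa L\quad\text{as groups.}
\end{equation}

Let $\fm$ be the augmentation ideal of $R$. The $\fm$-adic filtration is complete, and $\gr R$ is the polynomial ring over $k$ on the symbols of the elements $v-1$, where $v$ runs over any basis of $L$. This has the following standard consequences (\cite{LVO}, \cite[\S\S3, 5]{AB06}). The ring $R$ is a Noetherian domain and a maximal order, its ideals are closed, and the Rees ring $\bigoplus_i\fm^i$ is Noetherian. For a non-zero finitely generated module $V$, the grade $j(V)=\min\{i:\operatorname{Ext}^i_R(V,R)\ne0\}$ is the codimension of the support of $\gr V$, for any good filtration. The grade of a non-zero submodule of $V$ is at least $j(V)$.

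By (\ref{deep}), a commutator in $N$ has the form $v^\kappa=1+(v-1)^\kappa$. So conjugation by $x\in N$ is trivial on $R/\fm^\kappa$, and therefore
\begin{equation}\label{conj}
xrx^{-1}-r\in\fm^{i+\kappa-1}\qquad\text{for all }x\in N,\ r\in\fm^i,\ i\ge0.
\end{equation}

\begin{definition}
Let $P$ be a prime ideal of $R$, and let $D_P=Q(R/P)$. The {\it inertia group} $I_P$ consists of those elements of the stabilizer of $P$ in $G$ that induce inner automorphisms of the simple Artinian ring $D_P$.
\end{definition}

The group $I_P$ contains $N$, so it is open. It is normal in the stabilizer of $P$.

\subsection{}
By (\ref{conj}), $R$ is very close to being commutative. An inner automorphism of $D_P$ should then be close to the identity, and the next lemma makes this precise. Filtered methods were used earlier to exclude inner automorphisms, in \cite{AB07} for the zero ideal and in \cite{Wo2} for virtually nilpotent groups.

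\begin{lemma}\label{growth}
Let $\bR$ be a prime Noetherian ring, and let $\fb$ be an ideal whose Rees ring is Noetherian. Let $\sigma$ be an automorphism of $\bR$ which becomes inner on $Q(\bR)$. Then there is a non-zero ideal $X$ of $\bR$ with the following property. Suppose that a unit $x$ of $\bR$ and an integer $d\ge1$ satisfy
\begin{enumerate}
\item $y:=\sigma(x)x^{-1}$ lies in $1+\fb^d$;
\item conjugation by $x$ and by $\sigma(x)$ is trivial on $\fb^i/\fb^{i+d+1}$ for all $i\ge0$.
\end{enumerate}
Then for every $r\in X\cap\fb^i$ we have $(y-1)^mr\in\fb^{i+md+1}$ for all large $m$.
\end{lemma}

\begin{proof}
Write $\sigma(r)=qrq^{-1}$ with $q$ a unit of $Q(\bR)$. Since $q\bR=\bR q$, both $X=\bR\cap\bR q$ and $Y=Xq^{-1}$ are non-zero ideals of $\bR$. Define an additive operator on $Q(\bR)$ by
$$\delta(w)=\sigma(x)wx^{-1}-w.$$
We estimate $\delta^m(r)$ in two ways.

First, $\delta(w)=(y-1)w+y(xwx^{-1}-w)$. So for $w\in\fb^n$ we have $\delta(w)\in\fb^{n+d}$ and $\delta(w)\equiv(y-1)w$ modulo $\fb^{n+d+1}$. By induction on $m$,
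\begin{equation}\label{first}
\delta^m(r)\equiv(y-1)^mr\pmod{\fb^{i+md+1}}.
\end{equation}

Second, $qx^{-1}=\sigma(x)^{-1}q$ gives $\delta(wq)=(\sigma(x)w\sigma(x)^{-1}-w)q$. As $r\in Yq$, condition (2) yields $\delta^m(r)\in(Y\cap\fb^{m(d+1)})q$. The left ideal $\bigoplus_n(Y\cap\fb^n)$ of the Rees ring is finitely generated. So there is an $n_0$ with $Y\cap\fb^n\subseteq\fb^{n-n_0}Y$ for all $n\ge n_0$. For $m>i+n_0$ we obtain
$$\delta^m(r)\in\fb^{m(d+1)-n_0}X\subseteq\fb^{i+md+1}.$$
Now compare with (\ref{first}).
\end{proof}

\begin{theorem}\label{rank}
Let $P$ be a prime ideal of $R$, and let $s\in I_P$ have finite order. Then $\dim(s-1)\fg\le j(R/P)$.
\end{theorem}

\begin{proof}
Let $v_1,\dots,v_\rho$ be a basis of $L\cap(s-1)\fg$. This is a direct summand of $L$, so the symbols $\xi_1,\dots,\xi_\rho$ of $v_1-1,\dots,v_\rho-1$ are part of a system of variables of $\gr R$.

Fix $v=v_h$. The order $n$ of $s$ divides $|G:N_0|$, because $N_0$ is torsion-free. Since $\sum_{i=0}^{n-1}s^i(v)=0$, we have $nv=\sum_i(v-s^i(v))\in(s-1)L$. Thus $p^av=s(x)-x$ for some $x\in L$. By (\ref{deep}), the element $y=s(x)x^{-1}$ lies in $v^{p^a}N^\kappa$, whence
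$$y-1\equiv(v-1)^{p^a}\pmod{\fm^\kappa}.$$
Apply Lemma \ref{growth} with $\bR=R/P$, $\fb=\fm/P$, $\sigma=s$ and $d=p^a$. Condition (2) holds by (\ref{conj}), as $\kappa-1\ge d+1$. Give the left module $X$ the good filtration $(X\cap\fb^i)_i$. The lemma says that every homogeneous element of $\gr X$ is killed by a power of $\xi_h$.

The ideal $X$ does not depend on $h$. So $\xi_1,\dots,\xi_\rho$ all vanish on the support of $\gr X$, and $j(X)\ge\rho$. Finally, $X$ contains a regular element of $\bR$, hence a submodule isomorphic to $R/P$. Therefore $j(R/P)\ge j(X)\ge\rho$.
\end{proof}

\subsection{}
Next we describe the subgroups that come with a reflection. We use Schur's theorem that a group whose centre has finite index has a finite commutator subgroup.

The kernel of the action of $G$ on $\fg$ is the centralizer of $N$, and its centre has finite index. So its torsion elements form a subgroup. This subgroup is normal in $G$, and it is finite since it meets $N$ trivially. Conversely, a finite normal subgroup of $G$ commutes with $N$. Thus
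\begin{equation}\label{radical}
\Delta^+(G)=\{s\in G: s\text{ has finite order and acts trivially on }\fg\}.
\end{equation}

Let $s$ be a reflection with root line $\ell$. Then $\fg=\fg^s\oplus\ell$, and $\ell$ is the eigenspace of $s$ for a root of unity $\zeta\ne1$. It follows that $[\fg^s,\ell]\subseteq\ell$, so $\ell$ is an ideal of $\fg$. Its stabilizer $G_\ell$ therefore contains $N$. Let $\chi:G_\ell\to\Zp^*$ give the action on $\ell$; by (\ref{deep}), $\chi(N)\subseteq1+\kappa\Zp$. The subgroup $Z_\ell=L\cap\ell\cong\Zp$ is normal in $G_\ell$. The quotient $N/Z_\ell$ is powerful and torsion-free, hence uniform. Define $H_\ell$, $K_\ell$ and $C_\ell$ by
$$H_\ell/Z_\ell=\Delta^+(G_\ell/Z_\ell),\qquad K_\ell=H_\ell\cap\ker\chi,\qquad C_\ell=H_\ell/K_\ell.$$
Note that $N\cap H_\ell=Z_\ell$.

\begin{proposition}\label{groups}
Suppose that $\Delta^+(G)=1$.
\begin{enumerate}
\item For a root line $\ell$ we have $K_\ell\cong\Zp$ and $H_\ell\cong K_\ell\rtimes C_\ell$. The reflections with root line $\ell$ are the elements of $H_\ell\setminus K_\ell$.
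\item The group $C_\ell$ is cyclic of order $e_\ell>1$, where $e_\ell\mid p-1$ if $p$ is odd and $e_\ell=2$ if $p=2$. It is central in $G_\ell/K_\ell$ and equal to $\Delta^+(G_\ell/K_\ell)$.
\item There are only finitely many root lines.
\item $G$ is dihedral-free if and only if it contains no reflection.
\end{enumerate}
\end{proposition}

\begin{proof}
(1), (2). By (\ref{radical}) for $G_\ell/Z_\ell$, the group $H_\ell$ acts trivially on $\fg/\ell$ and contains all reflections with root line $\ell$. A torsion element of $K_\ell$ acts trivially on $\ell$ and on $\fg/\ell$, hence on $\fg$, so it is trivial. Thus $K_\ell$ is torsion-free, with the open central subgroup $Z_\ell$. By Schur's theorem it is abelian, and so $K_\ell\cong\Zp$.

The character $\chi$ embeds the non-trivial finite group $C_\ell$ in $\Zp^*$. Also $[G_\ell,H_\ell]\subseteq K_\ell$ and $\Delta^+(G_\ell/H_\ell)=1$. This gives (2). If $h\in H_\ell\setminus K_\ell$, then $h^{e_\ell}\in K_\ell$ is fixed by $h$, which acts on $K_\ell$ by $\chi(h)\ne1$. So $h^{e_\ell}=1$, and (1) follows.

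(3) Let $s,s'$ be reflections in the same coset of $N$, with root lines $\ell,\ell'$. Then $s'\in G_\ell$ and $\chi(s')\in\zeta(1+\kappa\Zp)$. Hence $\chi(s')\ne1$, which forces $\ell'=\ell$.

(4) If $\ell$ is a root line, then $H_\ell$ is orbital of dimension one and is not isomorphic to $\Zp$. Now suppose that there are no reflections, and let $H$ be orbital of dimension one. Its normalizer is open, so $H$ acts trivially on $\fg/\operatorname{Lie}(H)$. By (\ref{radical}), a non-trivial torsion element of $H$ would be a reflection. So $H$ is torsion-free. It has an open normal subgroup isomorphic to $\Zp$. This subgroup is central, since every $h\ne1$ fixes the non-trivial powers of $h$ that lie in it. As before, $H\cong\Zp$.
\end{proof}

Let $z$ generate $Z_\ell$ and put $t=z-1$. Then $P_\ell:=tR=Rt$ is the kernel of the map from $R$ onto the domain $k[[N/Z_\ell]]$. So $P_\ell\in\cP$. Since $Z_\ell=N\cap(1+P_\ell)$, the map $\ell\mapsto P_\ell$ is injective, and the stabilizer of $P_\ell$ is $G_\ell$.

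\begin{corollary}\label{torsionfree}
Suppose that $\Delta^+(G)=1$, and let $P\in\cP\cup\{0\}$. Then $I_P$ is torsion-free, unless $P=P_\ell$ for a root line $\ell$.
\end{corollary}

\begin{proof}
Let $1\ne s\in I_P$ have finite order. We have $j(R)=0$, and $j(R/P)\le1$ for $P\in\cP$ because $\operatorname{Ext}^1_R(R/P,R)=P^{-1}/R\ne0$. By Theorem \ref{rank} and (\ref{radical}), $P\ne0$ and $s$ is a reflection. Let $\ell$ be its root line, and suppose that $t\notin P$. Then $t$ is a non-zero normal element of the prime ring $\bR=R/P$, hence regular in it.

Apply Lemma \ref{growth} with $\fb=t\bR$, whose Rees ring is a skew polynomial ring over $\bR$, and with $x=z$. Here $y=z^{\zeta-1}$. So $y-1$ is $t^d$ times a unit of $k[[t]]$, where $d=1$ for odd $p$ and $d=2$ for $p=2$. Since $[Z_\ell,N]\subseteq Z_\ell^\kappa$, conjugation by an element of $Z_\ell$ is trivial on $R/t^\kappa R$. It also fixes $t$, and $\kappa\ge4$, so condition (2) holds. Cancelling $t^{md}$ in the conclusion of the lemma, we get $X\cap\fb^i\subseteq\fb^{i+1}$ for all $i$. Thus $X\subseteq\bigcap_i\fb^i=0$, a contradiction. So $P\supseteq P_\ell$, and equality holds because $P$ has height one.
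\end{proof}

\section{Heredity and Maximality}\label{her}

The cocycle $f$ defines a central extension $\widetilde G$ of $G$ by a finite group $\mu\subseteq k^*$. The algebra $T=k^f[[G]]$ is the quotient of $k[[\widetilde G]]$ in which the two copies of $\mu$ are identified. It contains units $U_g$, $g\in G$, with $U_gU_h=f(g,h)U_{gh}$. Since $p\nmid|\mu|$, every closed pro-$p$ subgroup $E$ of $G$ lifts uniquely to $\widetilde G$. We use this lift to regard $k[[E]]$ as a subring of $T$. By uniqueness, conjugation by $U_g$ agrees on these subrings with conjugation by $g$. In particular $T=R*F$, and Section \ref{over} applies. For $P=0$ we put $R_P=Q$, $J_P=0$ and $T_P=Q*F$.

The next lemma replaces the fact, used in \cite{Gi}, that the centre of the residual crossed product is supported on the inertia group. It is standard in the theory of crossed products \cite{Pa}.

\begin{lemma}\label{control}
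Let $P\in\cP\cup\{0\}$. Every ideal of $T_P/J_PT_P=D_P*F_P$ is generated by its intersection with $D_P*(I_P/N)$.
\end{lemma}

\begin{proof}
Each $D_PU_g$ is a simple $D_P$-bimodule, and $D_PU_g\cong D_PU_h$ if and only if $gh^{-1}$ induces an inner automorphism of $D_P$. So the bimodule $D_P*F_P$ is semisimple, with isotypic components $(D_P*(I_P/N))U_g$. An ideal is the sum of its intersections with these components.
\end{proof}

A torsion-free compact $p$-adic analytic group $I$ is pro-$p$, and $k[[I]]$ has finite global dimension by theorems of Lazard, Serre and Brumer (\cite{La}, \cite{Se}, \cite[Theorem 4.1]{Bru}). Ardakov and Brown apply this to $G$ itself \cite[\S4.7]{AB06}. We apply it to the inertia group.

\begin{proposition}\label{unram}
Let $P\in\cP\cup\{0\}$, and suppose that $I_P$ is torsion-free. Then $T_P$ is simple if $P=0$, and of type $1$ otherwise.
\end{proposition}

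\begin{proof}
Put $B=R_P*(I_P/N)$. This is an Ore localization of $k[[I_P]]$, so it has finite global dimension. The $p$-group $I_P/N$ acts on $D_P$ by inner automorphisms. Hence $B/J_PB\cong D_P\otimes_{k'}B'$, where $k'$ is the centre of $D_P$ and $B'$ is a twisted group algebra of $I_P/N$ over $k'$. The algebra $B'$ is local, since over an algebraic closure of $k'$ it becomes the group algebra of a $p$-group in characteristic $p$. It follows that $M=\Jac(B)$ is the only maximal ideal of $B$.

Let $V$ be the simple right $B$-module, and let $n$ be its projective dimension. There is an exact sequence
$$0\to V\to B/J_PB\to W\to0.$$
The module $W$ has finite length, so its projective dimension is at most $n$. If $P=0$, the middle term is free and $n\le\max(0,n-1)$. Then $n=0$ and $B$ is simple, and $T_P$ is simple by Lemma \ref{control}.

Let $P\ne0$. Then $J_P$ is invertible, so $J_PB$ is projective and $n\le\max(1,n-1)$. Thus $n\le1$, and $M$ is projective. Write $B/M\cong V^{\oplus\alpha}$ and $M/M^2\cong V^{\oplus\beta}$. Finitely generated projective modules are determined by their reductions modulo $M$, so $M^{\oplus\alpha}\cong B^{\oplus\beta}$. Tensoring with $Q$ over $R_P$ and comparing dimensions gives $\alpha=\beta$. Hence $M=uB$ for some $u$, which is regular because $uB\supseteq J_P$.

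By symmetry $M=Bu'$, say with $u'=ub$. Then $u\in Bub\subseteq uBb$, so $b$ has a left inverse. As $B$ is Noetherian, $b$ is a unit, and $M=Mb^{-1}=Bu$. The ideal $M$ is $F_P$-stable, so $uT_P=T_Pu$ is a proper ideal of $T_P$. Every maximal ideal of $T_P$ contains $J_PT_P$, and therefore lies in $uT_P$ by Lemma \ref{control}. So $T_P$ is of type $1$.
\end{proof}

Corollary \ref{torsionfree} and Propositions \ref{unram}, \ref{count} and \ref{locglob} now give

\begin{corollary}\label{suff}
If $\Delta^+(G)=1$, then $k^f[[G]]$ is prime. If in addition $G$ contains no reflection, then $k^f[[G]]$ is a maximal order.
\end{corollary}

For $k[[G]]$ the first assertion goes back to \cite{AB07}. To pass to characteristic zero we use a variant of the usual lifting theorem for filtered rings \cite[\S3.5]{AB06}.

\begin{lemma}\label{lift}
Let $\Lambda$ be a Noetherian ring which is $\varpi$-adically complete for a central regular element $\varpi$. If $\bar\Lambda=\Lambda/\varpi\Lambda$ is prime, then so is $\Lambda$. If $\bar\Lambda$ is a prime maximal order, then so is $\Lambda$.
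\end{lemma}

\begin{proof}
Any non-zero ideal $A$ can be divided by a power of $\varpi$ so that its image in $\bar\Lambda$ is non-zero. This proves the first claim. For the second, by \cite[5.1.4]{MR} and symmetry it suffices to show that $\Gamma=\{q:qA\subseteq A\}$ equals $\Lambda$ for each such $A$.

Choose $c\in A$ regular modulo $\varpi$, and put $A'=\Lambda\cap A[\varpi^{-1}]$. If $q\in\Gamma$ and $r\in A'$, then $qr\in A[\varpi^{-1}]$ and $qrc\in\Lambda$, so $qr\in A'$. We may thus assume that $A=A'$. Then $A/\varpi A$ is a non-zero ideal of the maximal order $\bar\Lambda$. So all its endomorphisms as a right module are left multiplications by elements of $\bar\Lambda$. Hence $\Gamma=\Lambda+\varpi\Gamma$. The left module $\Gamma\cong\Gamma c\subseteq\Lambda$ is finitely generated, and Nakayama's lemma gives $\Gamma=\Lambda$.
\end{proof}

For the converse we use augmentation ideals, as in \cite[\S4.6]{AB06}. The isomorphism (\ref{matrix}) allows us to treat subgroups that are not normal.

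\begin{proposition}\label{nec}
Suppose that $\Delta^+(G)=1$ and that $G$ contains a reflection. Then $\Bbbk[[G]]$ is not a maximal order, for $\Bbbk=k$ and for $\Bbbk=\cO$.
\end{proposition}

\begin{proof}
In this proof $R=\Bbbk[[N]]$ and $T=\Bbbk[[G]]$. By Corollary \ref{suff} and Lemma \ref{lift}, $T$ is prime and the domain $R$ is a maximal order. Let $\ell$ be a root line. As before, $P=tR$ is a reflexive prime with $R/P=\Bbbk[[N/Z_\ell]]$ and with stabilizer $G_\ell$. Let $\omega$ be its orbit.

Suppose that $T$ is a maximal order. By Proposition \ref{locglob}, so is $B=T_\omega$. The ideal $JB$ is invertible, hence reflexive. It lies in every maximal ideal, and $B/JB$ is Artinian. So by Theorem \ref{known}(2) all maximal ideals of $B$ are reflexive. By Theorem \ref{known}(3), every non-zero ideal $A$ of $B$ is then invertible. In particular, for $A\supseteq JB$ the right modules $B/A$ and $A/A^2=(B/A)\otimes_BA$ have equal length. By (\ref{matrix}),
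\begin{equation}\label{length}
\operatorname{length}(A/A^2)=\operatorname{length}(T_P/A)\quad\text{for all ideals }A\supseteq J_PT_P\text{ of }T_P.
\end{equation}

Let $\fh$ be the augmentation ideal of $\Bbbk[[H_\ell]]$. The ring $T_P$ is the localization of $\Bbbk[[G_\ell]]$ at $R\setminus P$, and $A=\fh T_P$ is the localization of the kernel of $\Bbbk[[G_\ell]]\to\Bbbk[[G_\ell/H_\ell]]$. So $A$ is an ideal containing $J_PT_P$. It is proper, because $\Bbbk[[G_\ell/H_\ell]]$ is free over $R/P$. The ring $\Bbbk[[G_\ell]]$ is flat over $\Bbbk[[H_\ell]]$ \cite[Lemma 4.5]{Bru}, and hence so is $T_P$. Therefore
$$A/A^2\cong(\fh/\fh^2)\otimes_\Bbbk T_P/A\cong H_\ell^{\rm ab}\otimes_{\mathbb Z}T_P/A.$$
By Proposition \ref{groups}, $H_\ell^{\rm ab}$ is $C_\ell$ for odd $p$, and $(\mathbb Z/2)^2$ for $p=2$. If $\Bbbk$ has characteristic $2$, then $A/A^2\cong(T_P/A)^{\oplus2}$. Otherwise the integer $|H_\ell^{\rm ab}|$ lies in $R\setminus P$, so it is a unit of $T_P$ and $A/A^2=0$. Both cases contradict (\ref{length}).
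\end{proof}

\noindent{\it Proof of Theorem A}.
Conditions (3) and (4) are equivalent by Proposition \ref{groups}(4). Condition (4) implies (1) and (2) by Corollary \ref{suff} and Lemma \ref{lift}. Each of (1) and (2) implies (4) by Proposition \ref{nec}.
\qed

\section{The Number of Maximal Overorders of $k^f[[G]]$}

In this section $p$ is odd, $\Delta^+(G)=1$, $R=k[[N]]$ and $T=k^f[[G]]$. Only the primes $P_\ell$ remain to be studied. Fix a root line $\ell$, and write $K=K_\ell$, $C=C_\ell$, $e=e_\ell$ and $\bG=G_\ell/K$. The lift of $K$ is normal in the preimage of $G_\ell$ in $\widetilde G$. The quotient is a central extension of $\bG$ by $\mu$; let $\brf$ be a cocycle for it. Recall that $C=\Delta^+(\bG)$ is central in $\bG$.

\begin{definition}\label{condef}
The {\it conductor} $C_{\ell,f}$ is the largest subgroup $E\le C$ for which $[\brf]$ lies in the image of the inflation map $H^2(\bG/E,k^*)\to H^2(\bG,k^*)$.
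\end{definition}

Here cohomology is continuous and $k^*$ is discrete. The next proof shows that a largest such subgroup exists.

\subsection{}
The following computation is that of \cite[\S3]{Gi} and \cite{Wi}. In our setting it is short, because $\bG$ acts trivially on both $k$ and $C$.

\begin{proposition}\label{orbits}
The number of $\bG$-orbits of primitive idempotents of the commutative algebra $k^{\brf}C$ is $|C_{\ell,f}|$.
\end{proposition}

\begin{proof}
We have $k^{\brf}C\cong k[x]/(x^e-\alpha)$ with $\alpha\in k^*$, and $k$ contains the $e$-th roots of unity since $e\mid p-1$. Let $d$ be the largest divisor of $e$ such that $\alpha$ is a $d$-th power in $k$, and let $E_f\le C$ have order $d$. The restriction of $\brf$ to $E\le C$ is a coboundary over $k^*$ if and only if $E\le E_f$. Rescale the $U_h$, $h\in E_f$, by scalars so that they form a group. By Kummer theory $x^e-\alpha$ has exactly $d$ irreducible factors. So the primitive idempotents of $k^{\brf}C$ are
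\begin{equation}\label{iota}
\iota_\psi=\frac1d\sum_{h\in E_f}\psi(h)^{-1}U_h,\qquad\psi\in\hom(E_f,k^*).
\end{equation}
The formula $U_gU_hU_g^{-1}=\pi_f(g)(h)^{-1}U_h$ defines a homomorphism $\pi_f:\bG\to\hom(E_f,k^*)$, and
$$U_g\iota_\psi U_g^{-1}=\iota_{\psi\pi_f(g)}.$$
The orbits thus correspond to the cosets of $\pi_f(\bG)$. By duality, their number is the order of the subgroup $E^0\le E_f$ on which all the $\pi_f(g)$ are trivial.

Finally, $[\brf]$ is inflated from $\bG/E$ if and only if $E$ lifts isomorphically to a normal subgroup of the group $\{\lambda U_g:\lambda\in k^*,\ g\in\bG\}$. A lift exists if and only if $E\le E_f$. Since $E$ is central in $\bG$, a lift is normal if and only if it is central, that is, if and only if $E\le E^0$. Hence $C_{\ell,f}=E^0$.
\end{proof}

\subsection{}
We now relate these orbits to the maximal ideals of $T_{P_\ell}$.

\begin{proposition}\label{centre}
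The ring $Q(k^{\brf}[[\bG]])$ is semisimple, and its primitive central idempotents are the sums of the $\iota_\psi$ over the $\bG$-orbits.
\end{proposition}

\begin{proof}
We apply Sections \ref{inertia} and \ref{her} to $\bG$, with its own uniform subgroup chosen as there. Let $I$ be the inertia group of the zero ideal. It contains the central subgroup $C$. By Theorem \ref{rank} and (\ref{radical}), all its torsion elements lie in $C$. So $I/C$ is torsion-free, hence pro-$p$. Since $p\nmid e$, we get $I=C\times I'$ with $I'$ torsion-free. Consequently
$$k^{\brf}[[I]]=k^{\brf}C\otimes_kk[[I']]=\prod_\psi k_\psi[[I']],$$
where $k_\psi$ is the field $\iota_\psi k^{\brf}C$. The factors are prime by Corollary \ref{suff}. So $Q(k^{\brf}[[I]])$ is semisimple, with primitive central idempotents $\iota_\psi$. By Lemma \ref{control}, every ideal of the Artinian ring $Q(k^{\brf}[[\bG]])$ is generated by a $\bG$-invariant sum of some of the $\iota_\psi$. Such sums are central idempotents, and the result follows.
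\end{proof}

\begin{corollary}\label{type}
For $P=P_\ell$, the ring $T_P$ is of type $|C_{\ell,f}|$.
\end{corollary}

\begin{proof}
Let $z_0$ generate $K$, and put $u=z_0-1$. Since $K$ is normal in $G_\ell$, we have $uT_P=T_Pu$. If $p^j=|K:Z_\ell|$, then $u^{p^j}$ generates $P$. So $u$ is regular and lies in $\Jac(T_P)$. The ring $T_P/uT_P$ is obtained from $k^{\brf}[[\bG]]$ by inverting the non-zero elements of $R/P=k[[NK/K]]$. It is therefore $Q(k^{\brf}[[\bG]])$. By Propositions \ref{orbits} and \ref{centre}, it is semisimple with $|C_{\ell,f}|$ simple components, and $\Jac(T_P)=uT_P$.

For $h\in H_\ell$ we have $U_huU_h^{-1}=(1+u)^{\chi(h)}-1$. Hence
$$u^{-1}U_hu\equiv\bar\chi(h)U_h\pmod{uT_P},$$
where $\bar\chi$ is $\chi$ modulo $p$. The character $\bar\chi$ is faithful on $C$, so its restriction generates $\hom(E_f,k^*)$. By (\ref{iota}), conjugation by $u$ permutes the $\iota_\psi$ transitively, and hence also the simple components.
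\end{proof}

\noindent{\it Proof of Theorem B}.
The ring $T$ is prime by Corollary \ref{suff}. Let $\omega$ be an orbit in $\cP$. If it contains no $P_\ell$, then $T_\omega$ has no proper overorder, by Corollary \ref{torsionfree} and Propositions \ref{unram} and \ref{count}. The remaining orbits correspond bijectively to the orbits of root lines, and they are finite in number by Proposition \ref{groups}(3). For the orbit of $P_\ell$, Corollary \ref{type} and Proposition \ref{count} show that $T_\omega$ has $|C_{\ell,f}|$ maximal overorders, and no proper overorder if $C_{\ell,f}=1$. Proposition \ref{locglob} now gives the first two assertions. If $f$ is trivial, then $C_{\ell,f}=C_\ell$, which gives the third.
\qed

\medskip
For example, let $G$ be the direct product of two copies of $\Zp\rtimes\{\pm1\}$. It has two root lines, both $G$-stable, so $k[[G]]$ has four maximal overorders. Let $f$ be inflated from a cocycle on $\{\pm1\}^2$ that makes the two generators anticommute. Then both conductors are trivial. So $k^f[[G]]$ is a maximal order, although $G$ is not dihedral-free.

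\section{Reduction to the Prime Case}\label{reduct}

Now let $G$ be arbitrary, and put $\Delta=\Delta^+(G)$. An element of $G$ is a reflection if and only if its image in $G/\Delta$ is one. We reduce to the earlier sections by Clifford theory, which was developed for Iwasawa algebras by Woods \cite{Wo1}.

\medskip
\noindent{\it Proof of Corollary C}.
Suppose that $T=\Bbbk[[G]]$ is a maximal order. Let $\nu$ be the sum of the elements of $\Delta$; it is central, and $\nu^2=|\Delta|\nu$. Assume that $p$ divides $|\Delta|$. If $\Bbbk=k$, then $T$ is not semiprime. If $\Bbbk=\cO$, then $T+|\Delta|^{-1}\nu T$ is a proper overorder. So $p\nmid|\Delta|$. Then $\Bbbk[[G/\Delta]]\cong\nu T$ is a direct factor of $T$, hence a maximal order. By Theorem A there are no reflections.

Conversely, suppose that $p\nmid|\Delta|$ and that $G$ contains no reflection. A non-zero nilpotent ideal or a proper overorder survives a finite free extension of $\Bbbk$. So we may assume that $k$ contains a finite splitting field $\mathbb F$ of $\Delta$.

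Let $\varepsilon$ be a primitive central idempotent of $\mathbb F\Delta$, so that $\varepsilon\mathbb F\Delta\cong M_n(\mathbb F)$. Let $G_1$ be its stabilizer in $G$, let $r=|G:G_1|$, and let $\hat\varepsilon$ be the sum of its $G$-conjugates. As in (\ref{matrix}), $\hat\varepsilon k[[G]]\cong M_r(\varepsilon k[[G_1]])$. By the Skolem--Noether theorem, for each $g\in G_1$ there is $m\in GL_n(\mathbb F)$ such that $m^{-1}g$ centralizes $\varepsilon\mathbb F\Delta$. All such elements $m^{-1}g$ form a central extension of $G_1/\Delta$ by $\mathbb F^*$. If $f$ is a cocycle for it, then the centralizer of $\varepsilon k\Delta$ in $\varepsilon k[[G_1]]$ is $k^f[[G_1/\Delta]]$. Thus
$$\hat\varepsilon k[[G]]\cong M_{rn}(k^f[[G_1/\Delta]]).$$
The group $G_1/\Delta$ is open in $G/\Delta$. So it contains no reflection, and $\Delta^+(G_1/\Delta)=1$ by (\ref{radical}). By Corollary \ref{suff}, $k^f[[G_1/\Delta]]$ is a prime maximal order, and hence so is the matrix ring $\hat\varepsilon k[[G]]$.

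Therefore $k[[G]]$ is a finite product of prime maximal orders. Each $\hat\varepsilon$ lifts uniquely to a central idempotent of $\cO\Delta$, which is then $G$-invariant. Applying Lemma \ref{lift} to the corresponding factors, we see that $\cO[[G]]$ is a finite product of prime maximal orders as well.
\qed

\medskip
In particular, let $G$ be a compact open subgroup of the $\mathbb Q_p$-points of a connected reductive group. Every one-dimensional ideal of $\fg$ lies in the centre of $\fg$, on which $G$ acts trivially. So $G$ contains no reflection. By (\ref{radical}), $\Delta^+(G)$ is the torsion subgroup of the centre of $G$. Thus $\Fp[[G]]$ and $\Zp[[G]]$ are maximal orders if and only if $G$ has no central element of order $p$.

\end{document}
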